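\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}

\begin{document}

\title{Asymptotic enumeration of expansive multisets\\
without Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_n$ count the multisets of total size $n$ that can be formed when
there are $a_j$ kinds of component of size $j$. Granovsky and Stark
found an asymptotic formula for $c_n$ in the expansive case
$a_j\asymp j^{r-1}y^j$, $r>0$, $y\ge1$. We give a short proof of their
theorem which needs no contour integral, no division into arcs and no
estimate of a trigonometric sum. It rests on the unimodality of the
binomial coefficients, an identity for the mean absolute deviation, and
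the ordinary central limit theorem. The estimate of $c_n/c_{n+1}$ that
gives logical limit laws follows in a few lines.

The method also extends both results to all sequences for which
$a_jy^{-j}$ oscillates between constant multiples of $j^{r-1}$ and
$j^{R-1}$, where $0<r\le R$ are arbitrary.
\end{abstract}

\section{Summary and historical background}

Suppose that $a_j$ kinds of component of size $j$ are available for each
$j\ge1$. A multiset is a finite unordered collection of components, with
repetitions allowed, and its size is the sum of their sizes. The number
$c_n$ of multisets of size $n$ is the coefficient of $x^n$ in
\[
g_n(x)=\prod_{j=1}^n(1-x^j)^{-a_j}.
\]
To express $c_n$ through a probability, take $\sigma>0$ and expand the
logarithm of each factor. This gives
\begin{equation}\label{Pdef}
P(z):=\frac{g_n(e^{-\sigma}z)}{g_n(e^{-\sigma})}
=\exp\Big(\sum_{m\ge1}\lambda_m(z^m-1)\Big),\qquad
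\lambda_m=e^{-m\sigma}\sum_{jk=m,\ j\le n}\frac{a_j}{k}.
\end{equation}
Thus $P$ is the probability generating function of $Y=\sum_m mZ_m$,
where the $Z_m$ are independent Poisson variables with means
$\lambda_m$. Writing $p_k=\BP(Y=k)$ for $k\in\mathbb Z$, we have
\begin{equation}\label{rep}
c_n=e^{n\sigma}g_n(e^{-\sigma})\,p_n .
\end{equation}
The cumulants of $Y$ are
\begin{equation}\label{rhodef}
\rho_l=\sum_{m\ge1}m^l\lambda_m
=\sum_{k\ge1}k^{l-1}\sum_{j=1}^n j^la_je^{-jk\sigma},\qquad l\ge1.
\end{equation}
All the $a_j$ will be positive, so the mean $\rho_1$ is a continuous,
strictly decreasing function of $\sigma$ with range $(0,\infty)$. From
now on $\sigma=\sigma_n$ is the value for which the mean is $n$, and
$B_n^2$ is the corresponding variance:
\begin{equation}\label{saddle}
n=\rho_1=\sum_{j=1}^n\frac{ja_je^{-j\sigma_n}}{1-e^{-j\sigma_n}},
\qquad
B_n^2=\rho_2=\sum_{j=1}^n
\frac{j^2a_je^{-j\sigma_n}}{(1-e^{-j\sigma_n})^2}.
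\end{equation}

Representations such as (\ref{rep}) go back to Khinchin \cite{K}.
Granovsky and Stark \cite{GS} applied (\ref{rep}) to {\em expansive}
multisets, those for which
\begin{equation}\label{exp}
D_1j^{r-1}y^j\le a_j\le D_2j^{r-1}y^j,\qquad j\ge1,
\end{equation}
with constants $D_1,D_2,r>0$ and $y\ge1$. Our purpose is to give a
simpler proof of their main theorem.

\begin{theorem}[Theorem 1 of \cite{GS}]\label{main}
If (\ref{exp}) holds, then, as $n\to\infty$,
\begin{equation}\label{mainasymp}
c_n\sim\frac{e^{n\sigma_n}}{\sqrt{2\pi B_n^2}}
\prod_{j=1}^n\big(1-e^{-j\sigma_n}\big)^{-a_j}.
\end{equation}
\end{theorem}

By (\ref{rep}), the theorem is the local limit law
$B_np_n\to1/\sqrt{2\pi}$. In \cite{GS} the probability $p_n$ is written
as a Fourier integral, which is cut into a central and an outer part.
The outer part is controlled by a lower bound for a weighted
trigonometric sum, taken from the work of Freiman and Granovsky
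\cite{FG} on assemblies. Panagiotou and Ramzews \cite{PR} later obtained
a streamlined form of the result by verifying Hayman's admissibility
conditions \cite{H}. These again require an expansion on a central arc
and a bound on the rest of the circle. Recent treatments of related
Euler products \cite{FM,OY} follow the same division.

Here we work with the probabilities $p_k$ themselves. Consecutive ones
differ by $O(B_n^{-2})$, because $Y$ contains many independent uniformly
distributed summands. On the other hand, $\BE(Y-n)^+/B_n^2$ is exactly a
weighted average of $p_n,p_{n-1},\ldots$, taken over a range much shorter
than $B_n$. It is therefore asymptotic to $p_n$, and the central limit
theorem evaluates it.

These ideas have their own history. McDonald \cite{M} deduced local limit
theorems from central ones under a smoothness condition. R\"ollin and Ross
\cite{RR} developed this approach, and the device of bounding a second
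difference by a product of two first differences is in Section~3 of their
paper. Our bound (\ref{unif}) for sums of uniform variables is due to
P\'osfai \cite{P}, who proved it by coupling. Barbour and P\'osfai
\cite{BP} established smoothness estimates for nearly logarithmic
assemblies. The identity (\ref{moivre}) is a compound Poisson analogue of
de Moivre's formula for the mean absolute deviation (see \cite{DZ}), and
is a case of the size bias relation (see \cite{AGK}). What we add is the
observation that these tools settle the expansive case when they are
applied to a single block of component sizes. The versions we need are
all proved below.

Theorem~\ref{main} is proved in Section~2. The bound on consecutive
probabilities also gives the ratio estimate of \cite[Lemma~4]{GS}, with
no need to compare the parameters at $n$ with those at $n+1$. Put
$\delta_n=\sigma_n-\log y$.

\begin{corollary}\label{ratio}
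If (\ref{exp}) holds, then $\delta_n>0$ for large $n$, $\delta_n\to0$, and
\begin{equation}\label{ratioasymp}
\frac{c_n}{c_{n+1}}=y^{-1}\exp\big(-\delta_n+o(\delta_n)\big).
\end{equation}
\end{corollary}

Section~3 contains the proof, together with the deduction of the monadic
second order limit law of \cite[Theorem~3]{GS}.

One may also allow the parameters to oscillate, assuming only that
\begin{equation}\label{osc}
D_1j^{r-1}y^j\le a_j\le D_2j^{R-1}y^j,\qquad j\ge1,
\end{equation}
where $0<r\le R$ and $y\ge1$. This case is treated in
\cite[Corollaries 1 and 2]{GS} and in \cite{PR} under the restriction
$R<3r/2$. Sections 2 and 3 cover that range as they stand. A short
additional argument, given in Section~4, removes the restriction.

\begin{theorem}\label{general}
The conclusions of Theorem~\ref{main} and Corollary~\ref{ratio} hold
under (\ref{osc}), for all $0<r\le R$.
\end{theorem}

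\begin{example}
Let the components be directed paths whose vertices are colored with two
colors, and let every path with an even number of vertices have one
marked vertex. Then $a_j=2^j$ for odd $j$ and $a_j=j2^j$ for even $j$.
Theorem~\ref{general} applies with $r=1$, $R=2$, $y=2$, whereas no choice
with $R<3r/2$ is possible.
\end{example}

\section{Asymptotic enumeration of expansive multisets}

We assume (\ref{osc}); for Theorem~\ref{main} the reader may take $R=r$.
Throughout, $n$ is large, implied constants do not depend on $n$, and we
write $B=B_n$, $\delta=\delta_n$. The first lemma identifies the scale $N$
of the component sizes.

\begin{lemma}\label{scale}
We have $\delta>0$ for large $n$, and $\delta\to0$. Put
$N=\lfloor1/\delta\rfloor$ and $\gamma=D_1/(3e^3)$. Then
\begin{equation}\label{block}
\lambda_m\ge\gamma N^{r-1}\qquad\text{for }N<m\le3N,
\end{equation}
and, for each fixed $l\ge1$,
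\begin{equation}\label{cum}
2\gamma N^{r+l}\le\rho_l=O(N^{R+l}).
\end{equation}
\end{lemma}

\begin{proof}
The term $k=1$ in (\ref{Pdef}) gives
\begin{equation}\label{lower}
\lambda_m\ge D_1m^{r-1}e^{-m\delta},\qquad m\le n.
\end{equation}
If $n\delta\le3$, then $n=\rho_1\ge D_1e^{-3}\sum_{m\le n}m^r$, which is
false for large $n$. Hence $\delta>3/n$, so that $3N\le n$.

For fixed $s>0$ we have $\sum_{j\ge1}j^se^{-jh}=O(h^{-s-1})$ uniformly in
$h>0$, since $(jh)^se^{-jh/2}$ is bounded and
$\sum_{j\ge1}e^{-jh/2}\le2/h$. Also
$a_je^{-jk\sigma}\le D_2j^{R-1}e^{-jk\delta}$, because $y\ge1$. So
(\ref{rhodef}) yields
\[
\rho_l=O\Big(\sum_{k\ge1}k^{l-1}(k\delta)^{-R-l}\Big)=O(\delta^{-R-l}).
\]
Since $\rho_1=n$, this forces $\delta\to0$, and the upper bound in
(\ref{cum}) follows. Finally, (\ref{lower}) implies (\ref{block}), and
summing $m^l\lambda_m$ over $N<m\le3N$ gives the lower bound in
(\ref{cum}).
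\end{proof}

Let $\|f\|$ be the sum of the absolute values of the coefficients of a
power series $f$. Then $\|fg\|\le\|f\|\,\|g\|$, and probability generating
functions have norm~$1$. For $t>0$, let $P^t$ be the probability
generating function obtained from (\ref{Pdef}) on replacing each
$\lambda_m$ by $t\lambda_m$. Only $t=1/2$ is needed before Section~4.

\begin{lemma}\label{smooth}
For each fixed $t>0$ we have $\|(1-z)P^t\|=O(N^{-1-r/2})$. Consequently
\[
\Delta:=\sup_k|p_k-p_{k-1}|=O(N^{-2-r}).
\]
\end{lemma}

\begin{proof}
The uniform distribution on $\{N+1,\ldots,3N\}$ has generating function
$uw$, where
\[
u=\frac{z^{N+1}+\cdots+z^{2N}}{N},\qquad w=\frac{1+z^N}{2}.
\]
Since $(1-z)u=z^{N+1}(1-z^N)/N$, we have for every integer $s\ge1$
\begin{equation}\label{unif}
\|(1-z)(uw)^s\|\le\frac1N\|(1-z^N)w^s\|
=\frac2N\max_i\binom si2^{-s}\le\frac{C}{N\sqrt{s+1}}.
\end{equation}
The equality holds because the coefficients being summed are the
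successive differences of the binomial probabilities, which first rise
and then fall. The last step, with an absolute constant $C$, is
Stirling's formula.

Let $\nu=2t\gamma N^r$ and $q_s=e^{-\nu}\nu^s/s!$. By (\ref{block}), $P^t$
is the product of a probability generating function and
\[
\exp\Big(t\gamma N^{r-1}\sum_{N<m\le3N}(z^m-1)\Big)
=e^{\nu(uw-1)}=\sum_{s\ge0}q_s(uw)^s .
\]
Therefore
\[
\|(1-z)P^t\|\le2e^{-\nu}+\frac CN\sum_{s\ge1}\frac{q_s}{\sqrt{s+1}}
\le2e^{-\nu}+\frac{C}{N\sqrt\nu}=O(N^{-1-r/2}),
\]
where we used the Cauchy--Schwarz inequality and
$q_s/(s+1)=q_{s+1}/\nu$.

Each $p_k-p_{k-1}$ is a partial sum of the coefficients of $(1-z)^2P$.
Hence $\Delta\le\|(1-z)^2P\|\le\|(1-z)P^{1/2}\|^2$.
\end{proof}

The last lemma holds for any Poisson means $\lambda_m\ge0$ with
$\rho_3<\infty$.

\begin{lemma}\label{mean}
For every integer $k$,
\[
\Big|\,\BE\big[(Y-\rho_1)\mathbf 1_{\{Y>k\}}\big]-\rho_2\,p_k\Big|
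\le\rho_3\Delta .
\]
\end{lemma}

\begin{proof}
Comparing coefficients in $zP'(z)=P(z)\sum_m m\lambda_mz^m$ gives
$ip_i=\sum_m m\lambda_mp_{i-m}$, that is,
$(i-\rho_1)p_i=\sum_m m\lambda_m(p_{i-m}-p_i)$. Summing over $i>k$, we get
\begin{equation}\label{moivre}
\BE\big[(Y-\rho_1)\mathbf 1_{\{Y>k\}}\big]
=\sum_{m\ge1}m\lambda_m\,(p_k+p_{k-1}+\cdots+p_{k-m+1}).
\end{equation}
The sum in parentheses differs from $mp_k$ by at most $m^2\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R=r$, or more generally $R<3r/2$. By Lemmas \ref{scale} and
\ref{smooth},
\begin{equation}\label{errors}
\rho_3/B^3\to0\qquad\text{and}\qquad\rho_3\Delta/B\to0,
\end{equation}
both quantities being $O(N^{R-3r/2})$. Put $W=(Y-n)/B$. For each fixed
real $\theta$,
\[
\BE e^{i\theta W}
=\exp\sum_m\lambda_m\Big(e^{i\theta m/B}-1-\frac{i\theta m}{B}\Big)
=\exp\Big(-\frac{\theta^2}{2}+O\Big(\frac{\rho_3}{B^3}\Big)\Big),
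\]
so $W$ converges in distribution to a standard normal variable. Since
$\BE W^2=1$, the variables $W^+=\max(W,0)$ are uniformly integrable, and
so $\BE W^+\to1/\sqrt{2\pi}$. Lemma~\ref{mean} with $k=n$ now gives
\[
Bp_n=\BE W^++O(\rho_3\Delta/B)\longrightarrow\frac1{\sqrt{2\pi}} .
\]
By (\ref{rep}), this is (\ref{mainasymp}).
\end{proof}

\section{Ratios and logical limit laws for expansive multisets}

We compare $c_n$ with $c_{n+1}$ using the same random variable $Y$ for
both.

\begin{proof}[Proof of Corollary~\ref{ratio}]
Again let $R<3r/2$. The assertions about $\delta_n$ are part of
Lemma~\ref{scale}. Lemmas \ref{scale} and \ref{smooth} give
$B\Delta=O(N^{R/2-r-1})$, so
\begin{equation}\label{step}
B\Delta=o(\delta).
\end{equation}
The only multisets of size $n+1$ not counted by $g_n$ are the $a_{n+1}$
single components. Thus
$c_{n+1}=e^{(n+1)\sigma}g_n(e^{-\sigma})p_{n+1}+a_{n+1}$. As
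$g_n(e^{-\sigma})\ge1$, division by (\ref{rep}) gives
\[
\frac{c_{n+1}}{c_n}=e^{\sigma}\,\frac{p_{n+1}+\varepsilon}{p_n},
\qquad 0\le\varepsilon\le D_2(n+1)^{R-1}e^{-n\delta}.
\]
By (\ref{cum}) with $l=1$ we have $n\delta\ge\gamma N^r$ and
$n=O(N^{R+1})$, so $\varepsilon$ tends to zero faster than every power of
$1/N$. In particular $B\varepsilon=o(\delta)$. Since $1/p_n=O(B)$ by
Section~2, we conclude that
\[
\frac{c_{n+1}}{c_n}=e^\sigma\big(1+O(B\Delta+B\varepsilon)\big)
=ye^{\delta}\big(1+o(\delta)\big).\qedhere
\]
\end{proof}

Suppose now that the multisets are the isomorphism types in a class of
finite relational structures which is closed under disjoint unions and
under taking components. A theorem of Compton \cite{C}, in the form given
in \cite[Corollary~8.1]{BB} and \cite[Theorem~2]{GS}, applies when
$c_n/c_{n+1}\to y^{-1}$ and, if $y>1$, also $c_n/c_{n+1}\le y^{-1}$ for all
large $n$. It states that, for every monadic second order sentence, the
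proportion of the $c_n$ structures of size $n$ that satisfy it then
converges. Both hypotheses follow from Corollary~\ref{ratio}, so
expansive classes obey this limit law.

\section{Asymptotics for expansive multisets with oscillation}

The restriction $R<3r/2$ was used only to obtain (\ref{errors}) and
(\ref{step}). We now derive them from (\ref{osc}) alone. This proves
Theorem~\ref{general}, and extends the logical limit law to the same
range.

\begin{proof}[Proof of Theorem~\ref{general}]
Let $L=N^{1+r/4}$. For $l\ge3$ we have $m^3\le Lm^2+L^{3-l}m^l$, and hence
$\rho_3\le LB^2+L^{3-l}\rho_l$. By (\ref{cum}), the last term is $O(1)$ if
$l$ is a large enough constant. Thus
\begin{equation}\label{third}
\rho_3=O(N^{1+r/4}B^2).
\end{equation}

For fixed $t\in(0,1]$, let $M_t$ be the largest coefficient of $P^t$, and
let $\Delta_t$ be the largest absolute value of a coefficient of
$(1-z)P^t$. By Lemma~\ref{smooth},
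\begin{equation}\label{half}
\Delta_t\le M_{t/2}\,\|(1-z)P^{t/2}\|=O(N^{-1-r/2}M_{t/2}).
\end{equation}
Apply Lemma~\ref{mean} to $P^t$, whose cumulants are $t\rho_l$. The
expectation there is at most the standard deviation $\sqrt t\,B$, so
$tB^2M_t\le B+t\rho_3\Delta_t$. With (\ref{third}) and (\ref{half}), this
becomes
\[
M_t=O\big(B^{-1}+N^{-r/4}M_{t/2}\big).
\]
Fix an integer $d$ with $dr/4\ge1+R/2$, and use the last bound for
$t=2^{-1},\ldots,2^{-d}$. Since every $M_t$ is at most $1$ and
$B=O(N^{1+R/2})$, we obtain
\[
M_{1/2}=O\big(B^{-1}+N^{-dr/4}\big)=O(B^{-1}).
\]
Now (\ref{half}) with $t=1$ gives $B\Delta=O(N^{-1-r/2})$, which implies
(\ref{step}). This bound, (\ref{third}) and $B^2\ge2\gamma N^{r+2}$ show
that both quantities in (\ref{errors}) are $O(N^{-r/4})$.
\end{proof}

\end{document}
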